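\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbf H^3}
\newcommand{\PSL}{\mathrm{PSL}(2;\C)}
\newcommand{\SLt}{\widetilde{\mathrm{SL}_2(\R)}}
\newcommand{\HV}{\mathrm{HV}}
\newcommand{\SV}{\mathrm{SV}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title[Cusp deformations, Hopf invariants, and volumes]
{Cusp deformations, Hopf invariants,\\ and volumes of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Derbez, Liu and Wang proved that a closed oriented irreducible non-geometric
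$3$-manifold has virtually positive hyperbolic volume if it has a hyperbolic
piece, and virtually positive Seifert volume if it has a Seifert piece. We give
a short proof of both statements.

For the first we use only Thurston's deformation of cusps, Poincar\'e duality
and residual finiteness. The argument also shows that the normalized hyperbolic
volume tends to the simplicial volume along every cofinal tower of regular
covers. For the second we map a finite cover to a surface with non-zero Hopf
invariant. The map comes from linear algebra for graph manifolds, and from a
virtual fibration of an auxiliary manifold otherwise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected oriented $3$-manifold, and let $G$ be one of the
groups $\mathrm{Iso}_+\Hy\cong\PSL$ and $\mathrm{Iso}_e\SLt$. A representation
$\rho\colon\pi_1M\to G$ has a volume $\vol_G(M,\rho)\in\R$, whose definition is
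recalled in Section~\ref{ss:vol}. The supremum of $|\vol_G(M,\rho)|$ over all
$\rho$ is the \emph{hyperbolic volume} $\HV(M)$ for the first group, and the
\emph{Seifert volume} $\SV(M)$ for the second. Write $\|M\|$ for the Gromov
norm and $v_3$ for the volume of the regular ideal tetrahedron. We need the
following classical facts; see \cite{BG1,BG2} for (1) and (2), and
\cite{Re,So} for (3).

\begin{theorem}\label{basic}
Let $M$ and $E$ be closed oriented $3$-manifolds.
\begin{enumerate}
\item Every map $g\colon M\to E$ satisfies $\SV(M)\ge|\deg g|\,\SV(E)$.
\item If $E$ is a circle bundle with non-zero Euler number over a closed
oriented surface of genus at least $2$, then $\SV(E)>0$.
\item $\HV(M)\le v_3\|M\|$. The right side is multiplicative under finite
covers, and for irreducible $M$ it is the total volume of the hyperbolic pieces.
\end{enumerate}
\end{theorem}

When $M$ is not geometric, no representation of non-zero volume is given in
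advance, and there may be none \cite[Theorem 1.7]{DLW}. One therefore asks
whether a piece with the appropriate geometry produces such a representation
on a finite cover. Derbez, Liu and Wang showed that it does.

\begin{theorem}[{\cite[Theorem 1.6]{DLW}}]\label{main}
Let $M$ be a closed oriented irreducible $3$-manifold which is not geometric.
\begin{enumerate}
\item If $M$ has a hyperbolic piece, then $\HV(M')>0$ for some finite cover
$M'$ of $M$.
\item If $M$ has a Seifert piece, then $\SV(M')>0$ for some finite cover $M'$
of $M$.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof. We obtain each part in a more precise
form. A \emph{cofinal tower} over $M$ is a sequence of finite regular covers
$M_n$ such that the subgroups $\pi_1M_n$ decrease and have trivial intersection.

\begin{theorem}\label{hyp}
Let $M$ be a closed oriented irreducible non-geometric $3$-manifold. For every
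cofinal tower $(M_n)$ over $M$,
$$\lim_{n\to\infty}\frac{\HV(M_n)}{[M_n:M]}=v_3\|M\|.$$
\end{theorem}

\begin{theorem}\label{seif}
Let $M$ be a closed oriented irreducible non-geometric $3$-manifold with a
Seifert piece. Then some finite cover of $M$ has a map of non-zero degree onto
a circle bundle with non-zero Euler number over the closed oriented surface of
genus $2$.
\end{theorem}

Cofinal towers exist because $\pi_1M$ is residually finite. So
Theorem~\ref{main} follows from Theorems~\ref{hyp}, \ref{seif} and~\ref{basic}.

\begin{remark}
Before \cite{DLW}, Derbez and Wang had proved Theorem~\ref{main}(2) for graph
manifolds \cite{DW1}. They had also proved Theorem~\ref{main}(1) for a
hyperbolic piece whose non-separating boundary tori all border Seifert pieces
\cite[Proposition 1.6]{DW2}. Later, Derbez, Liu, Sun and Wang \cite{DLSW}
showed that a hyperbolic piece also forces virtually positive Seifert volume;
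their proof relies on the extension theorem of \cite{DLW}. Sun \cite{Sun}
proved that a closed $3$-manifold of positive simplicial volume virtually
dominates every closed oriented $3$-manifold. This much harder theorem contains
Theorems~\ref{main} and~\ref{seif} whenever there is a hyperbolic piece. We use
none of these results.

Theorem~\ref{hyp} addresses the hyperbolic half of the growth problem posed in
\cite[Section 8]{DLW}. The upper bound is noted in \cite{DLSW}. We have not
found the value of the limit in the literature.
\end{remark}

We now outline the proofs. In \cite{DLW}, one first fixes a representation of a
single piece by Dehn filling, and then extends it to a finite cover by cyclic
representations. The extension requires embedded ``corridor'' surfaces with
prescribed boundary, meeting each relevant torus in at most one curve. Building
these surfaces takes several separability theorems and is the main work there.
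The volume is then computed by Chern--Simons theory.

For Theorem~\ref{hyp} we keep the idea, from \cite{DW2,DLW}, of using abelian
representations away from the hyperbolic pieces, but we do not fix the boundary
holonomy first. The logarithmic boundary holonomies of Thurston's deformations
form a half-dimensional submanifold of the cohomology of the cusp tori. Those
of the diagonal representations of the rest of $M$ form a half-dimensional
subspace. The two are transverse, because the subspace is real and isotropic
while all cusp shapes lie in the upper half-plane. Hence they can be made to
differ by a character of finite order, and this character dies in a finite
cover. Stokes' theorem then estimates the volume. No result on surface
subgroups or special cube complexes is involved.

For Theorem~\ref{seif} we construct no representation at all. A map to a
surface with non-zero Hopf invariant lifts to a map of non-zero degree to a
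circle bundle. We obtain such a map from a cohomology class on which a certain
quadratic form does not vanish. For a graph manifold, one coefficient of the
form is visibly non-zero. If there is a hyperbolic piece, we modify a Seifert
piece by a surgery and apply the virtual fibering theorem of Przytycki and Wise
to the new manifold. After the surgery is undone in the cover, the value of the
form on the fibered class is a non-zero multiple of a sum of squares. Virtual
fibering is a deep theorem, and this is our only use of it. It comes from the
paper \cite{PW}, whose surface constructions and separation results are among
the inputs of \cite{DLW}.

Several ingredients are borrowed. The symplectic view of cusp deformations is
due to Neumann and Zagier \cite{NZ}, and the integral formula for the Hopf
invariant to Whitehead \cite{Wh}. For graph manifolds, our quadratic form is,
up to sign, that of the Euler operator in \cite{DLW2}. The averaging of
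equivariant maps and the bounded primitive of the volume form in
Section~\ref{ss:hyp} are standard devices.

Section~\ref{s:prelim} states the results that we quote.
Sections~\ref{s:ext} and~\ref{s:hopf} are independent, and each proves one
proposition. Section~\ref{s:comp} deduces Theorems~\ref{hyp} and~\ref{seif}.

\section{Preliminaries}\label{s:prelim}

\subsection{Topology of 3-manifolds}
Throughout this subsection $M$ is closed, oriented, irreducible and not
geometric. A general reference is \cite{AFW}.

\subsubsection{Geometric decomposition}
A canonical non-empty family of incompressible tori and Klein bottles cuts $M$
into \emph{hyperbolic pieces}, which are complete and of finite volume, and
\emph{Seifert pieces}, which have hyperbolic base orbifolds. This decomposition
lifts to the geometric decomposition of any finite cover. If Seifert pieces lie
on both sides of one of the tori, their fibers are linearly independent in the
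homology of that torus. The JSJ pieces are the geometric pieces together with
regular neighborhoods of the Klein bottles. We call $M$ \emph{mixed} if it has
a hyperbolic piece, and a \emph{graph manifold} otherwise. A component of the
preimage of a submanifold in a cover is an \emph{elevation} of it.

\begin{theorem}\label{covers}
\
\begin{enumerate}
\item \textup{(Hempel \cite{He})} The group $\pi_1M$ is residually finite.
\item \textup{(Wilton--Zalesskii \cite[Theorem A]{WZ})} The profinite topology
of $\pi_1M$ induces the full profinite topology on the group of each JSJ piece.
That is, given a finite cover of each JSJ piece, there is a finite regular
cover of $M$ in which every elevation of a piece factors through the given cover.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Przytycki--Wise \cite[Corollary 1.3]{PW}}]\label{fiber}
If $M$ is mixed, then some finite cover of $M$ fibers over the circle.
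\end{theorem}

\subsubsection{Seifert pieces}
The following reduction is well known.

\begin{lemma}\label{simple}
There is a finite cover of $M$ whose geometric decomposition is along tori,
whose dual graph has no loops or multiple edges, and whose Seifert pieces are
products $F\times S^1$ with $F$ oriented of genus at least $3$.
\end{lemma}

\begin{proof}
Each Seifert piece has a finite cover of the stated form, and a neighborhood of
a Klein bottle is covered by $T^2\times I$. Both forms persist in further
finite covers. Apply Theorem~\ref{covers}(2) to these covers. Then pass to the
cover induced by the mod $3$ homology cover of the dual graph. This leaves the
pieces unchanged and removes all cycles of length $1$ or $2$.
\end{proof}

\subsubsection{Hyperbolic pieces}
We use the upper half-space model $\Hy=\{(z,r):z=x+iy,\ r>0\}$, with volume form
$\omega=r^{-3}\,dx\wedge dy\wedge dr$.

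Let $J\subset M$ be the union of all the hyperbolic pieces, with disjoint
horoball neighborhoods of their cusps removed. Let $T_1,\dots,T_k$ be the
components of $\partial J$, with the boundary orientation, and let
$(\mu_j,\lambda_j)$ be a positive basis of $\pi_1T_j$. A representation of
$\pi_1J$ will mean a representation of the group of each component. Let
$\rho_0$ be the holonomy of the complete structure, taken with an
orientation-preserving developing map. On $\pi_1T_j$ it is conjugate to
$$\mu_j\mapsto(z\mapsto z+1),\qquad\lambda_j\mapsto(z\mapsto z+\tau_j).$$
The boundary orientation is the complex orientation of a horosphere centered at
$\infty$, so $\operatorname{Im}\tau_j>0$ for every $j$.

We quote the local deformation theorem that underlies hyperbolic Dehn filling;
see \cite[Section 5.8]{Th}, \cite[Section 4]{NZ} and \cite[Appendix B]{BP}.

\begin{theorem}[Thurston]\label{deform}
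There are a neighborhood $U$ of $0$ in $\C^k$, a continuous family of
representations $\rho_u\colon\pi_1J\to\PSL$, $u\in U$, extending $\rho_0$, and
holomorphic functions $\tau_j(u)$ on $U$ with $\tau_j(0)=\tau_j$, with the
following property. Whenever $u_j\neq0$, the restriction of $\rho_u$ to
$\pi_1T_j$ is conjugate to
$$\mu_j\mapsto(z\mapsto e^{u_j}z),\qquad
\lambda_j\mapsto(z\mapsto e^{u_j\tau_j(u)}z).$$
\end{theorem}

\subsection{Volume of representations}\label{ss:vol}
Let $G$ be one of our two groups, acting on its model space $\Hy$ or $\SLt$.
A representation $\rho\colon\pi_1M\to G$ determines a flat bundle over $M$ with
this space as fiber, and every such flat $G$-bundle arises from its holonomy
representation. The invariant volume form $\omega$ of the fiber defines a
closed $3$-form on the total space. Since the fiber is contractible, sections
exist, are all homotopic, and can be prescribed over a closed submanifold. For
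any smooth section $s$,
$$\vol_G(M,\rho)=\int_Ms^*\omega .$$
Sections are the same as $\rho$-equivariant maps from the universal cover to
the fiber. The \emph{area} of a section over a surface is the area of the
corresponding equivariant map on a fundamental domain.

\section{Virtual extension of cusp deformations}\label{s:ext}

Let $M$ be mixed, let $J$ and $\rho_u$ be as above, and let $N$ be the closure
of $M\setminus J$. Then $N$ is a compact oriented $3$-manifold, possibly
disconnected, with $\partial N=\partial J$. Fix a cofinal tower $(M_n)$, and
let $J_n$ and $N_n$ be the preimages of $J$ and $N$ in $M_n$.

\begin{proposition}\label{extend}
Every neighborhood $U'\subset U$ of $0$ contains a point $u$ with the following
property. For all large $n$ there is a flat $\Hy$-bundle over $M_n$, with
structure group $\PSL$, such that:
\begin{itemize}
\item over $J_n$ it is the pull-back of the bundle defined by $\rho_u$;
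\item over $N_n$ its structure group reduces to the group of maps
$z\mapsto az$, $a\in\C^*$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: transversality.} Define a holomorphic map
$c\colon U\to H^1(\partial J;\C)$ by
$$c(u)(\mu_j)=u_j,\qquad c(u)(\lambda_j)=u_j\tau_j(u).$$
Let $L$ be the image of $H^1(N;\C)\to H^1(\partial J;\C)$. It is invariant
under complex conjugation. By Poincar\'e duality (``half lives, half dies''),
$\dim L=k$ and the cup product pairing vanishes on $L$. If $w=dc_0(b)$ with
$b\in\C^k$, then $w(\mu_j)=b_j$ and $w(\lambda_j)=b_j\tau_j$, so
$$\langle w\smile\bar w,[\partial J]\rangle
=\sum_j|b_j|^2(\bar\tau_j-\tau_j)
=-2i\sum_j|b_j|^2\operatorname{Im}\tau_j .$$
If $w\in L$, the left side is zero, and hence $b=0$. As
$\dim H^1(\partial J;\C)=2k$, the map
$$\Phi\colon U'\times L\to H^1(\partial J;\C),\qquad\Phi(u,\ell)=c(u)-\ell,$$
has invertible derivative at the origin. So it has a holomorphic local inverse,
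defined on a ball $B$ around $0$.

\emph{Step 2: a difference of finite order.} Through $\Phi^{-1}$, the product
$u_1\cdots u_k$ is a holomorphic function on $B$ which is not identically zero.
It therefore does not vanish identically on the real form
$B\cap 2\pi i\,H^1(\partial J;\R)$. Hence there is a non-empty open set
$O\subset H^1(\partial J;\R)$ such that, for each $\varepsilon\in O$, we can
solve
\begin{equation}\label{match}
c(u)-\ell=2\pi i\,\varepsilon,\qquad
u\in U',\quad\ell\in L,\quad u_1\cdots u_k\ne0 .
\end{equation}

Every elevation of $T_j$ to $M_n$ corresponds to the subgroup
$P_{j,n}=\pi_1T_j\cap\pi_1M_n$. Let $A_n\subset H^1(\partial J;\R)$ be the
group of classes that take integer values on $\bigoplus_jP_{j,n}$. These groups
increase and contain $H^1(\partial J;\Z)$. Their union is dense. Indeed, a
character $\gamma\in H_1(\partial J;\Z)$ of the torus
$H^1(\partial J;\R/\Z)$ which kills every $A_n$ lies in $\bigoplus_jP_{j,n}$
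for every $n$, and so is zero. We may thus choose $\varepsilon\in O$ lying in
$A_n$ for all large $n$. Let $(u,\ell)$ solve \eqref{match}.

\emph{Step 3: gluing.} Choose $\psi\in H^1(N;\C)$ restricting to $\ell$. Take
the flat bundle over $N$ with holonomy
$\gamma\mapsto(z\mapsto e^{\psi(\gamma)}z)$, and the flat bundle over $J$ with
holonomy $\rho_u$. Since $u_j\neq0$, the holonomy of the second on $\pi_1T_j$
is conjugate to $\gamma\mapsto(z\mapsto e^{c(u)(\gamma)}z)$. By \eqref{match},
$e^{c(u)(\gamma)}=e^{\psi(\gamma)}$ for $\gamma\in P_{j,n}$ and $n$ large. So
the pull-backs of the two flat bundles to $N_n$ and $J_n$ are isomorphic over
each common boundary torus. Glue them by any such isomorphisms.
\end{proof}

\section{Hopf invariants and circle bundles}\label{s:hopf}

Let $\Sigma$ be the closed oriented surface of genus $2$, and let $S^1=\R/\Z$
have coordinate $\theta$.

\begin{proposition}\label{hopf}
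Let $M$ be a closed connected oriented $3$-manifold containing disjoint
submanifolds $Y_j=F_j\times S^1$, $1\le j\le k$, which carry the product
orientation. Assume that each $F_j$ is a compact connected oriented surface of
genus at least $2$ with non-empty boundary. Let $X$ be the closure of
$M\setminus\bigcup_jY_j$. Suppose that $\varphi\in H^1(X;\Q)$ takes one and the
same value $t_j$ on the fibers of all components of $\partial Y_j$, and put
$d_j=\varphi(\partial F_j\times\{0\})$. If
$$Q(\varphi):=\sum_jt_jd_j\neq0,$$
then some finite cover of $M$ has a map of non-zero degree onto a circle bundle
over $\Sigma$ with non-zero Euler number.
\end{proposition}

\begin{proof}
\emph{Step 1: a map to $\Sigma$.} Rescale $\varphi$ so that all $d_j$ are
integers, and fix an integer $D\ge2\max|d_j|$. Intersection with a
non-separating curve gives an epimorphism $\pi_1F_j\to\Z/D$ which kills the
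boundary curves. The associated cover $F_j'$ has genus greater than $D$, and
its boundary is $D$ copies of $\partial F_j$. The manifolds $F_j'\times S^1$
and $D$ copies of $X$ form a connected $D$-fold cover of $M$. In this cover,
the pull-back of $\varphi/D$ satisfies the hypotheses with the numbers $t_j/D$
and $d_j$. We may therefore assume that $F_j$ has genus at least $2|d_j|$.

Choose in the interior of $F_j$ a family of $|d_j|$ disjoint subsurfaces of
genus $2$, each with one boundary circle. Pinch each onto $\Sigma$ with degree
the sign of $d_j$, and send the rest of $F_j$ to the base point. This gives a
smooth map $f_j\colon F_j\to\Sigma$ of degree $d_j$, constant near the
boundary. Define $f\colon M\to\Sigma$ to be $f_j$ composed with the projection
on $Y_j$, and constant on $X$.

\emph{Step 2: its Hopf invariant.} Let $\sigma$ be an area form on $\Sigma$ of
total area $1$. Represent $\varphi$ by a closed $1$-form $\alpha$ on a
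neighborhood of $X$. By the hypothesis on the fibers, we may take
$\alpha=\beta_j+t_j\,d\theta$ near $\partial Y_j$, where $\beta_j$ is a closed
$1$-form defined near $\partial F_j$ in $F_j$. Since
$$\int_{\partial F_j}\beta_j=d_j=\int_{F_j}f_j^*\sigma,$$
the form $\beta_j$ extends over $F_j$ with $d\beta_j=f_j^*\sigma$. Put
$\alpha=\beta_j+t_j\,d\theta$ on all of $Y_j$. Then $d\alpha=f^*\sigma$ on $M$.
The form $\alpha\wedge d\alpha$ vanishes on $X$ and equals
$t_j\,f_j^*\sigma\wedge d\theta$ on $Y_j$. Hence
$$\int_M\alpha\wedge d\alpha=\sum_jt_jd_j\neq0 .$$

\emph{Step 3: lifting.} As $f^*\sigma$ is exact, the map
$f^*\colon H^2(\Sigma;\Z)\to H^2(M;\Z)$ has finite image, say of order $e$. Let
$\pi\colon E\to\Sigma$ be the principal circle bundle, of Euler number $\pm e$,
which has a connection form $\vartheta$ with $d\vartheta=e\,\pi^*\sigma$. Its
pull-back by $f$ is trivial, so $f$ lifts to a map $g\colon M\to E$. The form
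$g^*\vartheta-e\alpha$ is closed. By Stokes' theorem,
$$\int_Mg^*(\vartheta\wedge d\vartheta)
=e\int_Mg^*\vartheta\wedge d\alpha
=e^2\int_M\alpha\wedge d\alpha\neq0 .$$
Thus $\deg g\neq0$.
\end{proof}

\section{Volume computation}\label{s:comp}

\subsection{Hyperbolic volume}\label{ss:hyp}

\begin{proof}[Proof of Theorem~\ref{hyp}]
By Theorem~\ref{basic}(3), only the lower bound needs proof, and we may assume
that $M$ is mixed. Let $\delta>0$. Truncate the cusps so far out that
$$\vol(J)-\tfrac12\area(\partial J)>v_3\|M\|-\delta .$$

The developing map $D_0$ of the complete structure deforms to
$\rho_u$-equivariant maps $D_u$, as follows. On the universal cover of a
component of $J$, choose a smooth compactly supported function $\chi\ge0$ whose
translates under the deck group sum to $1$. View $\Hy$ as the hyperboloid in
$\R^{3,1}$, and let $D_u(p)$ be the radial projection to $\Hy$ of the timelike
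vector
$$\sum_\gamma\chi(\gamma^{-1}p)\,\rho_u(\gamma)D_0(\gamma^{-1}p).$$
This map is $\rho_u$-equivariant, and it converges to $D_0$ in the $C^1$ sense
on compact sets as $u\to0$. So for all $u$ in some neighborhood $U'$ of $0$,
the corresponding section $s_u$ over $J$ satisfies
\begin{equation}\label{near}
\int_Js_u^*\omega-\tfrac12\area(s_u|\partial J)>v_3\|M\|-\delta .
\end{equation}

Apply Proposition~\ref{extend} to $U'$. For large $n$ it gives a flat bundle
over $M_n$. Pull $s_u$ back to $J_n$, and extend it to a section $s$ over $M_n$
in any way. Consider the $2$-form
$$\eta=-\frac{dx\wedge dy}{2r^2}$$
on $\Hy$. It satisfies $d\eta=\omega$, has pointwise norm $\frac12$, and is
invariant under the isometries $(z,r)\mapsto(az,|a|r)$. It is therefore well
defined on the bundle over $N_n$, and Stokes' theorem gives
$$\left|\int_{N_n}s^*\omega\right|=\left|\int_{\partial N_n}s^*\eta\right|
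\le\tfrac12[M_n:M]\,\area(s_u|\partial J).$$
Together with \eqref{near}, this yields
$$\HV(M_n)\ge\int_{J_n}s^*\omega+\int_{N_n}s^*\omega
>[M_n:M]\,\bigl(v_3\|M\|-\delta\bigr)$$
for all large $n$.
\end{proof}

\subsection{Seifert volume of graph manifolds}

\begin{proof}[Proof of Theorem~\ref{seif} for graph manifolds]
Replace $M$ by the cover of Lemma~\ref{simple}. Let $X$ be a closed regular
neighborhood of the decomposing tori. The closure of its complement consists of
products $Y_v=F_v\times S^1$, one for each vertex $v$ of the dual graph. Let
$h_v$ be the fiber of $Y_v$.

Assign a rational number $t_v$ to each vertex. On the torus $T$ between $Y_v$
and $Y_w$, the fibers $h_v$ and $h_w$ form a basis of $H_1(T;\Q)$. So there is
a unique class $\varphi_t\in H^1(X;\Q)$ taking the value $t_v$ on $h_v$ in
every component of $\partial Y_v$, for all $v$. The number $Q(\varphi_t)$ is a
quadratic form in $t$.

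Fix an edge $vw$ and its torus $T$. Let $s_v$ and $s_w$ be the boundary curves
of $F_v$ and $F_w$ parallel to $T$. Orient $T$ as part of $\partial Y_v$, and
put $b=h_w\cdot h_v\neq0$. As $s_v\cdot h_v=1$, we have
$$s_v\in b^{-1}h_w+\Q h_v .$$
Exchanging $v$ and $w$ reverses both the orientation of $T$ and the order of
the fibers, so it does not change $b$. Hence also $s_w\in b^{-1}h_v+\Q h_w$. No
other torus joins $Y_v$ to $Y_w$, so the coefficient of $t_vt_w$ in
$Q(\varphi_t)$ is $2/b\ne0$. Thus $Q(\varphi_t)\ne0$ for some rational $t$, and
Proposition~\ref{hopf} applies.
\end{proof}

\subsection{Seifert volume of mixed manifolds}

\begin{proof}[Proof of Theorem~\ref{seif} for mixed manifolds]
By Lemma~\ref{simple}, we may assume that $M$ has a Seifert piece
$K=F\times S^1$ with $F$ of genus at least $3$. Choose a subsurface $S$ in the
interior of $F$, of genus $2$ and with one boundary circle. Put
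$Y=S\times S^1$, and let $X$ be the closure of $M\setminus Y$. The group of the
torus $\partial X=\partial Y$ has the basis $m=\partial S\times\{0\}$ and the
fiber $h$. We write this group additively.

\emph{Step 1: an auxiliary manifold.} Let $M^\flat=X\cup V$, where $V$ is a
solid torus with meridian $m+h$. The fibration extends over $V$ with no
singular fiber. So $M^\flat$ is obtained from $M$ by replacing $K$ with an
oriented circle bundle $K^\flat$ over an oriented surface of positive genus
with non-empty boundary. In particular $M^\flat$ is irreducible and mixed,
with the same hyperbolic pieces as $M$. By Theorem~\ref{fiber}, it has a finite
cover $W$ which fibers over the circle, and we may take $W$ to be regular. Let
$\varphi\colon\pi_1W\to\Z$ be the fibered class. Its kernel is the group of a
closed orientable surface.

Let $a$ be the order of $h$ in the deck group of $W$. Let $X'\subset W$ be the
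preimage of $X$, and let $T_1,\dots,T_k$ be its boundary tori. Each $T_j$
bounds an elevation of $V$, so it is the cover of $\partial X$ corresponding to
the subgroup
$$\Lambda=\langle\,m+h,\ h'\,\rangle,\qquad h'=ah .$$
On $T_j$ we have $\varphi(m+h)=0$. Let $t_j$ be the value of $\varphi$ on $h'$
in $T_j$.

We claim that $t_j\ne0$. The curve $h'$ is a non-trivial central element of a
subgroup $\Gamma\le\pi_1W$, namely the group of the elevation of $K^\flat$
containing $T_j$. Suppose that $t_j=0$. Then $h'$ and $[\Gamma,\Gamma]$ lie in
the surface group $\ker\varphi$, where centralizers of non-trivial elements are
abelian. So $[\Gamma,\Gamma]$ is abelian. This is impossible, because $\Gamma$
contains a non-abelian free group.

\emph{Step 2: a cover of $M$.} The group $\pi_1Y$ is the product of
$\langle h\rangle$ and a free group on generators
$\alpha_1,\beta_1,\alpha_2,\beta_2$ with
$m=[\alpha_1,\beta_1][\alpha_2,\beta_2]$. Let $x,y$ be the standard generators
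of the Heisenberg group over $\Z/a$, so that $[x,y]$ is central of order $a$.
Map $\pi_1Y$ onto this finite group by
$$\alpha_1\mapsto x,\qquad\beta_1\mapsto y,\qquad
\alpha_2,\beta_2\mapsto1,\qquad h\mapsto[x,y]^{-1}.$$
The kernel meets $\pi_1\partial Y$ exactly in $\Lambda$. So every boundary
torus of the associated regular cover $Y'\to Y$ corresponds to $\Lambda$. Let
$n$ be the number of these tori. The manifold $Y'$ is an oriented circle
bundle, with fiber $h'$, over a finite cover $F'$ of $S$. Hence $F'$ has genus
at least $2$, and $Y'=F'\times S^1$.

Take $n$ copies of $X'$ and $k$ copies $Y_1,\dots,Y_k$ of $Y'$. Glue the $l$-th
boundary torus of $Y_j$ to the torus $T_j$ of the $l$-th copy of $X'$, by an
isomorphism of covers of $\partial X$. The result is a connected finite cover
$M'$ of $M$. Put the class $\varphi$ on every copy of $X'$. It takes the same
value $t_j$ on the fibers of all components of $\partial Y_j$, as
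Proposition~\ref{hopf} requires.

\emph{Step 3: the quadratic form.} Let $c_1,\dots,c_n$ be the boundary curves
of $F'\times\{0\}$. Each pair $(c_l,h')$ is a positive basis of $\Lambda$, so
$$c_l=(m+h)+r_lh'\qquad\text{with }r_l\in\Z .$$
The sum of the $c_l$ bounds in $Y'$, so its image in $H_1(Y;\Z)$ is zero. In
that group $m=0$ and $h$ has infinite order. Hence $n+a\sum_lr_l=0$. It follows
that $d_j=t_j\sum_lr_l=-(n/a)\,t_j$, and therefore
$$Q(\varphi)=-\frac na\sum_{j=1}^kt_j^2\neq0 .$$
Proposition~\ref{hopf}, applied to $M'$, completes the proof.
\end{proof}

This proves Theorems~\ref{hyp} and~\ref{seif}, and with them Theorem~\ref{main}.

\section{Conclusions}

The two halves of Theorem~\ref{main} turn out to need different amounts of
input. Residual finiteness is the only virtual property behind the hyperbolic
half, and every cofinal tower recovers the whole simplicial volume. The Seifert
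half uses virtual fibering in the mixed case, but only through one consequence:
the fiber $h$ of $M^\flat$ has an elevation which is non-zero in the rational
homology of a finite cover. This leaves two questions.

\begin{problem}
How fast does $\HV(M_n)/[M_n:M]$ approach $v_3\|M\|$, in terms of the lattices
$P_{j,n}$?
\end{problem}

\begin{problem}
Can Theorem~\ref{main}(2) be proved for mixed manifolds without the theory of
special cube complexes?
\end{problem}

\end{document}
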